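\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{algo}{Heap sorting algorithm}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dr}{\mathbf{R}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ran}{\R_{\mathrm{an,exp}}}
\newcommand{\tw}{m_{\mathrm{TW}}}

\begin{document}

\title{The heap sorting constant of a general offspring distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of Galton--Watson heaps needed to sort $n$ random labels grows like $c_\mu\log n$. The constant is known when the offspring law $\mu$ is geometric. We determine it up to an absolute factor for every $\mu$. We also find its exact asymptotics, and the scaling limit of the number of heaps, in all the regimes where the model approaches Ulam's problem. This leads to a negative answer to a question of Basdevant, Gerin, Gou\'er\'e and Singh: already for mixtures of two geometric laws, $c_\mu$ has no closed expression, in the sense that it is not definable in $\Ran$. Finally, we show that the mean of the Tracy--Widom law appears in the expansion of $c_\mu$.
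\end{abstract}

\bigskip

\noindent{\bf MSC 2010 Classification:} 60K35, 60G55, 60C05, 03C64.\\
\noindent{\bf Keywords:} Hammersley's process; Heap sorting; Longest increasing subsequences; Scaling limits; Poisson convex hull; Closed formulas.

\section{Introduction}

Patience sorting splits $n$ independent uniform labels into as few increasing subsequences as possible, and \emph{Ulam's problem} asks how many are used. The answer is asymptotically $2\sqrt n$ \cite{LS,VK}, with Tracy--Widom fluctuations of order $n^{1/6}$ \cite{BDJ}. Byers \emph{et al.} \cite{Byers} replaced increasing subsequences by \emph{heaps}, that is, rooted trees in which labels and arrival times both increase along the branches. Istrate and Bonchi\c{s} \cite{IB} extended patience sorting to this setting and predicted that about $\frac{1+\sqrt5}{2}\log n$ binary heaps are needed.
\medskip

Basdevant, Gerin, Gou\'er\'e and Singh \cite{BGGS} made the arities random. Let $\mu\ne\delta_1$ be a law on $\{1,2,\ldots\}$; it will be convenient to allow the value $\infty$ as well. Take independent variables $U_i$, uniform on $[0,1]$, and $\nu_i$, with law $\mu$.

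\begin{algo}
Treat the pairs $(U_i,\nu_i)$ in order. Call vertex $i$ available while it has fewer than $\nu_i$ children.
\begin{itemize}
\item If some available vertex has a label below $U_n$, attach vertex $n$ to the one with the greatest such label.
\item Otherwise, make vertex $n$ the root of a new heap.
\end{itemize}
\end{algo}

The number $\dr(n)$ of heaps after $n$ steps is the smallest possible under the constraints $\nu_i$ \cite{IB,BGGS}. It is proved in \cite{BGGS} that
\[
c_\mu:=\lim_{n\to\infty}\frac{\E[\dr(n)]}{\log n}
\]
exists and is finite. Basdevant and Singh \cite{BS} then showed that $\dr(n)/\log n\to c_\mu$ almost surely and in $L^1$. Much less is known about the constant. According to \cite{BGGS}, it equals $1/(1-\alpha)$ for the geometric law $\mathcal G_\alpha$ with mean $1/\alpha$, and comparison with this case gives upper bounds such as $c_{\delta_k}\le k/(k-1)$. That paper raises the problem of computing $c_\mu$ for a general law, and asks whether it has a simple closed expression. These questions are the subject of the present work.
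\medskip

Let $\nu$ have law $\mu$ and put $\xi:=\nu-1$. The function
\[
G(z):=\sum_{j\ge1}\P\{\nu\ge j\}\Big(\frac z{1+z}\Big)^j=z\,\E\Big[1-\Big(\frac z{1+z}\Big)^{\nu}\Big]
\]
increases from $0$ to $\E[\nu]>1$, and $G(1)\le 1$. Define $\ph=\ph_\mu\ge1$ by $G(\ph)=1$. For $\mu=\delta_2$ this is the golden ratio, and for $\mu=\mathcal G_\alpha$ it is $1/(1-\alpha)$. Since $(1+z)G(z)=z+z^2\E[1-(z/(1+z))^\xi]$, the defining equation also reads
\begin{equation}\label{phi}
\ph^2\,\E[1-s^\xi]=1,\qquad\text{where } s:=\frac{\ph}{1+\ph}.
\end{equation}

\begin{theo}\label{T:bounds}
For every $\mu\ne\delta_1$,
\[
\tfrac12\,\ph_\mu\le c_\mu\le(1+e)\,\ph_\mu .
\]
Moreover, for all $\mu\neq\delta_1$ and $n\ge1$, the ratio of $\E[\dr(n)]$ to $\ph_\mu\log(1+\sqrt n/\ph_\mu)$ lies between two positive absolute constants.
\end{theo}

The passage from $\sqrt n$ to $\log n$ thus takes place when $n$ is of order $\ph_\mu^2$. When $\mu\to\delta_1$, we have $\ph_\mu\to\infty$ and this passage can be described exactly. Put $\sigma:=-\log s\sim1/\ph$. By \eqref{phi}, the \emph{profile}
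\[
\rho_\mu(dm):=\ph^2(1-e^{-m})\,\P\{\sigma\xi\in dm\}
\]
is a probability measure on the compact space $[0,\infty]$. Every sequence of laws therefore has a subsequence whose profiles converge.

Given a probability measure $\rho$ on $[0,\infty]$, set $\beta:=\rho(\{0\})$ and $\Pi(dm):=\rho(dm)/(1-e^{-m})$ on $(0,\infty]$. Consider the random measure on the plane
\[
M:=\beta\,\mathrm{Leb}+\sum_i m_i\delta_{(x_i,y_i)},
\]
where $(x_i,y_i,m_i)$ is a Poisson process with intensity $dx\,dy\,\Pi(dm)$. For $B=[x_0,x_1]\times[0,h]$, define
\begin{equation}\label{defV}
V(B):=\sup_g\Big\{2\int_{x_0}^{x_1}\sqrt{-g'(x)}\,dx-M(D_g)\Big\},\qquad D_g:=\{(x,y)\in B:\ y<g(x)\},
\end{equation}
where $g:[x_0,x_1]\to[0,h]$ is absolutely continuous and non-increasing. The law of $V(B)$ depends only on the area $t$ of $B$. We write $V(t)$ for a variable with this law and $v(t)$ for its mean.

\begin{theo}\label{T:limit}
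Suppose that $\mu\to\delta_1$ along a sequence for which $\rho_\mu\to\rho$ weakly.
\begin{enumerate}
\item[\textup{(i)}] If $n/\ph_\mu^2\to t\in(0,\infty)$, then $\dr(n)/\ph_\mu\to V(t)$ in law.
\item[\textup{(ii)}] We have $c_\mu/\ph_\mu\to\gamma(\rho):=\lim_{t\to\infty}v(t)/\log t$.
\item[\textup{(iii)}] If $\rho=\beta\delta_0+p\delta_\infty$, then
\[
\gamma(\rho)=\int_0^{1/\beta}\exp\Big(-p\int_0^\lambda\frac{u\,du}{1-\beta u}\Big)d\lambda .
\]
In particular, $\gamma(\delta_0)=1$ and $\gamma(\delta_\infty)=\sqrt{\pi/2}$.
\item[\textup{(iv)}] We always have $\gamma(\rho)\ge1$, with equality only for $\rho=\delta_0$.
\end{enumerate}
\end{theo}

Hence, as $\mu\to\delta_1$, the equivalence $c_\mu\sim\ph_\mu$ holds if and only if $\ph_\mu^2\,\P\{\xi>\eta\ph_\mu\}\to0$ for every $\eta>0$. The next statement covers, for instance, all laws with a fixed bounded support.

\begin{cor}\label{C:light}
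Suppose that $\E[(\nu-1)^2]\to0$ and put $\eps:=\E[\nu]-1$. Then $c_\mu\sim1/\eps$. If moreover $\eps^2n\to t\in(0,\infty)$, then
\[
\eps\,\dr(n)\to\lambda-\log(1-\lambda)\quad\text{in probability, where $\lambda\in(0,1)$ solves }\lambda^2=t(1-\lambda).
\]
\end{cor}

This limit behaves like $2\sqrt t$ at $0$ and like $\log t$ at infinity.
\medskip

To answer the question of a closed expression, we must give it a meaning. We use the functions definable in the structure $\Ran$ (see \cite{DMM}). This class contains the real algebraic functions, $\exp$, $\log$, and the restriction of any analytic function to a compact box inside its domain. It is closed under composition, solution of implicit equations, differentiation, and suprema or limits over real parameters. For example, $\ph_\mu$ is definable on any family of laws whose generating functions are jointly definable.

\begin{theo}\label{T:closed}
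The function $(\alpha,\alpha',q)\mapsto c_{(1-q)\mathcal G_\alpha+q\mathcal G_{\alpha'}}$ on $(0,1)^3$ is not definable in $\Ran$.
\end{theo}

Our last result shows that a formula for $c_\mu$ of any wider kind would have to produce the mean $\tw\approx-1.771$ of the GUE Tracy--Widom law.

\begin{theo}\label{T:TW}
Let $\mu=(1-p)\delta_1+p\delta_\infty$. As $p\to0$,
\[
c_\mu=\sqrt{\frac{\pi}{2}}\;p^{-1/2}+\frac{2^{1/6}\,\Gamma(1/6)}{10}\,\tw\;p^{-1/6}+o(p^{-1/6}).
\]
\end{theo}

These results concern $c_\mu$ as a function of $\mu$. They do not give the single number $c_{\delta_2}$.
\medskip

The proofs start from Hall's marriage theorem, which turns $\dr(n)$ into a last passage time with a random penalty for the region under the path. The link between heap partitions and matchings is due to Balogh \emph{et al.} \cite{Balogh}, and a similar use of Hall's theorem is classical for up-right matchings \cite{Shor}. In Section \ref{S:bounds}, we combine this formula with the stationary Hammersley process. This gives Theorem \ref{T:bounds} and, crucially, an approximation of $c_\mu$ by finite boxes which is uniform in $\mu$. Section \ref{S:limit} takes the limit in a finite box, in the spirit of Deuschel and Zeitouni \cite{DZ}. Section \ref{S:closed} studies the limiting problem and deduces Theorem \ref{T:closed}. Section \ref{S:TW} proves Theorem \ref{T:TW}. Throughout, $C$ is an absolute constant and $C_\theta$ depends only on $\theta$; both may change from line to line.

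\section{Bounds for an arbitrary offspring distribution}\label{S:bounds}

Consider a Poisson process of unit intensity on $(0,\infty)^2$ whose atoms carry independent marks $\nu$ with law $\mu$. The abscissa of an atom is its label and the height is its arrival time. An atom is \emph{below} another one if both of its coordinates are smaller. An \emph{antichain} is a set of atoms none of which is below another.

For a bounded set $B$, let $R(B)$ be the number of heaps needed for the atoms of $B$, let $L(B)$ be the size of the largest antichain in $B$, and let $\nu(B)$ and $\xi(B)$ be the sums of $\nu$ and of $\nu-1$ over the atoms of $B$. For a set $S$ of atoms of $B$, let $S^\downarrow$ be the set of atoms of $B$ below some element of $S$. For $0<\theta\le1$, put
\[
R^\theta(B):=\max\big\{|A|-\theta\,\xi(A^\downarrow):\ A\text{ an antichain in $B$, possibly empty}\big\}.
\]
We write $r(t)$ and $r^\theta(t)$ for the means of $R(B)$ and $R^\theta(B)$ when $B$ is a rectangle of area $t$. They are non-decreasing in $t$. By \eqref{phi}, a region $B$ of area $|B|$ satisfies
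\begin{equation}\label{laplace}
\E\big[s^{\xi(B)}\big]=\exp(-|B|/\ph^2).
\end{equation}

\begin{lem}\label{L:hall}
We have $R(B)=R^1(B)$. The function $u\mapsto r(e^u)$ is convex, and $\kappa(t):=tr'(t)$ increases to $c_\mu$.
\end{lem}

\begin{proof}
To build a forest of heaps is to give some atoms a parent below them, each atom being chosen at most $\nu$ times. The roots are the atoms left without a parent. By the deficiency form of Hall's theorem, their minimal number is $\max_Sf(S)$, where $f(S):=|S|-\nu(S^\downarrow)$. If $A$ is the set of maximal elements of $S$, then $S^\downarrow=A^\downarrow$ and $S\subset A\cup A^\downarrow$. For a given $A$, the best choice is thus $S=A\cup A^\downarrow$, for which $f(S)=|A|-\xi(A^\downarrow)$.

Let $x<x'$ and $y<y'$, and let $S_1$, $S_2$ be optimal in $(0,x']\times(0,y]$ and $(0,x]\times(0,y']$. From $f(S_1\cup S_2)+f(S_1\cap S_2)\ge f(S_1)+f(S_2)$ we get $r(x'y')+r(xy)\ge r(x'y)+r(xy')$. As $r$ is smooth, this is the convexity. So $\kappa$ increases to $\lim r(t)/\log t$. This limit equals $\lim\E[\dr(n)]/\log n$ by Poisson concentration, because $\dr(n)$ is non-decreasing and at most $n$.
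\end{proof}

A discrete form of this monotonicity appears in \cite{BGGS}. We next recall the Burke property of Cator and Groeneboom \cite[Theorem 3.1]{CG}. Given an interval $J$ and $\lambda>0$, add Poisson \emph{sources} of intensity $\lambda$ on the bottom of the strip $J\times(0,\infty)$ and Poisson \emph{sinks} of intensity $1/\lambda$ on its right side. The largest number of points on a path that starts from the bottom right corner and moves weakly up and left until height $y$ is then $\Sigma+\mathcal N(y)$. Here $\Sigma$ is the number of sources and $\mathcal N$ is a Poisson process of rate $1/\lambda$. Consequently,
\begin{equation}\label{burke}
L(J\times(0,y])\le\Sigma+\mathcal N(y)\qquad\text{for all }y.
\end{equation}
In particular, every rectangle satisfies $\E[L(B)]\le2\sqrt{|B|}$ and $\E[L(B)^2]\le C(1+|B|)$.

We cut the quadrant into columns with bases $J_i:=(\ph^2e^{i-1},\ph^2e^i]$, and let each column pay for the next one. Set
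\[
Z_i^\theta:=\sup_{y\ge0}\big\{L(J_i\times(0,y])-\theta\,\xi(J_{i-1}\times(0,y])\big\}.
\]

\begin{lem}\label{L:column}
We have $\E[Z_i^1]\le(1+e)\ph$ and $\E[(Z_i^\theta)^2]\le C_\theta\ph^2$.
\end{lem}

\begin{proof}
After an area-preserving dilation, the two columns have widths $1$ and $e$. Apply \eqref{burke} to the second one with $\lambda:=\ph^2(s^{-1/\theta}-1)\le C_\theta\ph$. Let $S(y)$ be the sum of $\xi$ over the first column up to height $y$; this process is independent of $\mathcal N$. By \eqref{laplace}, $s^{S(y)-\mathcal N(y)/\theta}$ is a non-negative martingale with mean $1$. Hence $Y:=\sup_y(\mathcal N(y)-\theta S(y))$ satisfies
\[
\P\{Y\ge z\}\le s^{z/\theta}\le e^{-z/(2\ph)}\qquad(z\ge0).
\]
Since $Z_i^\theta\le\Sigma+Y$ and $\Sigma$ is Poisson with mean $e\lambda$, the second bound follows. When $\theta=1$, we have $\lambda=\ph$ and $\E[Y]\le\sum_{k\ge1}s^k=\ph$.
\end{proof}

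\begin{proof}[Proof of Theorem \ref{T:bounds}]
Let $q\ge1$ be an integer and $A$ an antichain in $(0,\ph^2e^q]\times(0,1]$. If the highest point of $A$ in column $i$ has height $y$, then $A^\downarrow$ contains all the atoms of $J_{i-1}\times(0,y]$. Thus $|A|-\theta\xi(A^\downarrow)\le L((0,\ph^2]\times(0,1])+\sum_{i=1}^qZ_i^\theta$, and
\begin{equation}\label{upper}
r(\ph^2e^q)\le2\ph+(1+e)\ph q,\qquad r^{1/2}(\ph^2e^q)\le C\ph q .
\end{equation}
This gives the upper bound on $c_\mu$.

For the lower bound, observe that $r'(t)$ is the expected change in the number of heaps when the Poisson sample in $(0,t]\times(0,1]$ receives one more atom. We may place this atom at $(0,U)$ with $U$ uniform, since the resulting permutation is still uniform. As in the root process of \cite{BGGS}, the new atom becomes a root, adopts the first $\nu$ of the former roots that arrive after time $U$, and changes nothing else. If $X$ counts the former roots arriving after $U$, we obtain
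\[
r'(t)=1-\E[\min(\nu,X)],
\]
with $\nu$ independent of $(U,X)$. Write $\kappa=\kappa(t)$. Lemma \ref{L:hall} gives $\E[X\mid U]=r(t)-r(Ut)\le\kappa\log(1/U)$. By Jensen's inequality,
\begin{equation}\label{lower}
1-\frac\kappa t\le\E\big[\min(\nu,\kappa\log(1/U))\big]=\kappa\,\E[1-e^{-\nu/\kappa}]\le G(2\kappa).
\end{equation}
In the last step we used, with $x=\nu/(2\kappa)$, the inequalities $1-e^{-2x}\le 2x/(1+x)$ and $(1+\frac1{2\kappa})^{\nu}\ge1+x$. Letting $t\to\infty$ yields $G(2c_\mu)\ge1$, that is, $c_\mu\ge\ph/2$.

For the uniform estimate, put $z=2\kappa$ and multiply \eqref{lower} by $1+z$:
\[
1\le z\,\E\Big[\sum_{j=1}^{\xi}\Big(\frac z{1+z}\Big)^j\Big]+\frac{z(1+z)}{2t}.
\]
The expectation increases with $z$ and equals $1/\ph$ at $z=\ph$. So either $z\ge\ph/2$ or $z(1+z)\ge t$. Hence $\kappa(t)\ge\min(\ph,\sqrt t)/4$ for $t\ge1$. Together with $r(1)\ge1-1/e$, $r(t)\le2\sqrt t$ and \eqref{upper}, this shows that $r(t)$ is comparable to $\ph\log(1+\sqrt t/\ph)$ for $t\ge1$. Finally, $r(n)\ge\E[\dr(n)]/2$ by monotonicity, and $r(n)\le2\E[\dr(n)]$ because $\E[\dr(k)]\le\lceil k/n\rceil\E[\dr(n)]$.
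\end{proof}

The next proposition will allow us to exchange the limits $n\to\infty$ and $\mu\to\delta_1$.

\begin{prop}\label{P:uniform}
As the integer $q$ tends to infinity,
\[
\sup_{\mu\ne\delta_1}\ \frac1{\ph}\,\Big|c_\mu-\frac{r(\ph^2e^q)}q\Big|\longrightarrow0 .
\]
\end{prop}

\begin{proof}
Lemma \ref{L:hall} gives $qc_\mu\ge r(\ph^2e^q)-r(\ph^2)\ge r(\ph^2e^q)-2\ph$. For the converse, fix $\theta\in(1/2,1)$. The rectangles
\[
B_j:=(\ph^2e^{jq},\ph^2e^{(j+1)q}]\times(0,h_j],\qquad h_j:=e^{-jq},\quad j\ge0,
\]
are disjoint and have area at most $\ph^2e^q$. Let $A$ be an antichain in $(0,\ph^2e^{kq}]\times(0,1]$. We use a fraction $\theta$ of the penalty $\xi(A^\downarrow)$ inside the $B_j$, and the remaining fraction for the points of $A$ that lie above them. For $i=jq+l$ with $1\le l\le q$, put
\[
S_i:=\xi(J_{i-1}\times(0,h_j]),\qquad Z_i:=\sup_{y\ge h_j}\big\{L(J_i\times(h_j,y])-(1-\theta)\xi(J_{i-1}\times(h_j,y])\big\}.
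\]
If $A$ has a point of height $y>h_j$ in column $i$, then $A^\downarrow$ contains the atoms of $J_{i-1}\times(0,y]$. Therefore
\[
|A|-\xi(A^\downarrow)\le L((0,\ph^2]\times(0,1])+\sum_{j=0}^{k-1}R^\theta(B_j)+\sum_{i=1}^{kq}\big(Z_i-(1-\theta)S_i\big)^+ .
\]
The variable $Z_i$ is independent of $S_i$ and has the law of $Z_i^{1-\theta}$. The rectangle defining $S_i$ has area at least $\ph^2a$, where $a:=e^{l-2}$. From \eqref{laplace} and $s^{-\ph}\le e$, we get $\P\{S_i\le\ph a/2\}\le e^{-a/2}$. Since $(z-w)^+\le z^2/w$ for $w>0$, Lemma \ref{L:column} gives
\[
\E\big[(Z_i-(1-\theta)S_i)^+\big]\le e^{-a/2}\,\E[Z_i]+\frac{2\,\E[Z_i^2]}{(1-\theta)\ph a}\le C_\theta\,\ph\,e^{-l}.
\]
Summing and letting $k\to\infty$, we find $qc_\mu\le r^\theta(\ph^2e^q)+C_\theta\ph$. Now $R^\theta$ is convex in $\theta$, so $R^\theta\le R^1+2(1-\theta)R^{1/2}$. By \eqref{upper},
\[
c_\mu\le\frac{r(\ph^2e^q)}q+\ph\Big(C(1-\theta)+\frac{C_\theta}q\Big).
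\]
We conclude by letting $q\to\infty$ and then $\theta\to1$.
\end{proof}

\begin{rem}
The proposition implies that $c_\mu$ is continuous in $\mu\ne\delta_1$ for weak convergence on $\{1,2,\ldots,\infty\}$. In Theorem \ref{T:TW}, one may therefore replace $\delta_\infty$ by $\delta_k$, provided $k=k(p)$ grows fast enough.
\end{rem}

\section{Scaling limit near Ulam's problem}\label{S:limit}

In this section, limits are taken along a sequence of laws as in Theorem \ref{T:limit}.

\begin{prop}\label{P:box}
For $t>0$, the variable $R((0,\ph t]\times(0,\ph])/\ph$ converges in law to $V(t)$, and $r(\ph^2t)/\ph\to v(t)$.
\end{prop}

\begin{proof}
Divide both coordinates by $\ph$. The box becomes $Q:=[0,t]\times[0,1]$ and the atoms have intensity $\ph^2$. Let $M_\mu$ give mass $\sigma\xi$ to each atom, so that
\[
\sigma R=\max_A\big\{\sigma|A|-M_\mu(A^\downarrow)\big\}.
\]
By \cite{LS,VK}, $\sigma L(B)\to2\sqrt{|B|}$ in probability for each rectangle $B$. Fix $T>2\sqrt t$, and replace each mass $m$ by $m\wedge T$ in $M_\mu$ and in $M$. This leaves $V(Q)$ unchanged, and leaves the maximum unchanged when $\sigma L(Q)<T$, since a competitor that pays a mass $T$ has a negative value. For continuous $f\ge0$, we then have
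\[
-\log\E\big[e^{-\int f\,dM_\mu}\big]=\int_Q\int_{[0,\infty]}\frac{1-e^{-f(z)(m\wedge T)}}{1-e^{-m}}\,\rho_\mu(dm)\,dz .
\]
The integrand is bounded and continuous in $m\in[0,\infty]$, with value $f(z)$ at $m=0$. Hence $M_\mu\to M$ in law as finite measures on $Q$. By Skorokhod's theorem, we may assume that, almost surely, $M_\mu\to M$ weakly and $\sigma L(B)\to2\sqrt{|B|}$ for a countable dense family of rectangles. By monotonicity, the latter then holds for all rectangles. We show that $\sigma R\to V(Q)$ on this event.
\smallskip

\emph{Lower bound.} Take $g$ as in \eqref{defV} and $\eta>0$, and put $\tilde g:=(g-\eta)^+$. Choose a subdivision $(x_i)$ of $[0,t]$ on whose intervals $g$ varies by at most $\eta/2$. Let $A$ be the union of largest antichains of the rectangles $(x_{i-1},x_i)\times(\tilde g(x_i),\tilde g(x_{i-1}))$. It is an antichain, and the Cauchy--Schwarz inequality gives
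\[
\lim\sigma|A|\ge2\int\sqrt{-\tilde g'}\ge2\int\sqrt{-g'}-2\sqrt{t\eta}.
\]
Moreover, $A^\downarrow$ lies in the closed set $\{y\le g(x)-\eta/2\}\subset D_g$, so $\limsup M_\mu(A^\downarrow)\le M(D_g)$. It follows that $\liminf\sigma R\ge V(Q)$.
\smallskip

\emph{Upper bound.} Let $A$ be optimal. Fix an integer $k$ and put $x_i:=it/k$. Let $y_i$ be the greatest height of a point of $A$ with abscissa larger than $x_i$ (zero if there is none), rounded down to a multiple of $k^{-2}$. We pass to a subsequence that realizes $\limsup\sigma R$ and on which $(y_0,\ldots,y_k)$ is constant. The points of $A$ with abscissa in $(x_{i-1},x_i]$ have heights in $[y_i,y_{i-1}+k^{-2}]$. Bounding the term $i=1$ separately, we get
\[
\limsup\sigma|A|\le\sum_{i=2}^k2\sqrt{(t/k)(y_{i-1}-y_i)}+4\sqrt{t/k}.
\]
The sum equals $2\int\sqrt{-g'}$ for the piecewise linear function with $g(x_{i-1})=y_i$ for $1\le i\le k$ and $g(t)=0$. The set $O:=\bigcup_i[0,x_i)\times[0,y_i)$ is open in $Q$ and contains $D_g$, and its atoms belong to $A^\downarrow$. Thus $\liminf M_\mu(A^\downarrow)\ge M(O)\ge M(D_g)$. So $\limsup\sigma R\le V(Q)+4\sqrt{t/k}$ for every $k$.
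\smallskip

Finally, $\sigma\ph\to1$, and the means converge because $\sigma R\le\sigma L(Q)$ is bounded in $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:limit}, \textup{(i)} and \textup{(ii)}]
By Lemma \ref{L:hall} and Proposition \ref{P:box}, $v(e^u)$ is convex in $u$. So $v$ is continuous, the limit $\gamma=\gamma(\rho)$ exists, and
\begin{equation}\label{slope}
v(t')-v(t)\le\gamma\log(t'/t)\qquad(t\le t').
\end{equation}
Propositions \ref{P:uniform} and \ref{P:box} give (ii). The laws of $V(t)$ are stochastically increasing in $t$ and have a continuous mean, so they depend continuously on $t$. With probability tending to $1$, $\dr(n)$ lies between the values of $\dr$ at Poisson times with means $\ph^2(t\pm\eta)$. Letting $\eta\to0$ gives (i).
\end{proof}

\section{The limiting constant and the absence of a closed formula}\label{S:closed}

When $\rho=\beta\delta_0+p\delta_\infty$, the atoms of $M$ have intensity $p$ and infinite mass. We call them \emph{obstacles}. Problem \eqref{defV} is then a concave maximization under linear constraints, and it can be solved.

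\begin{prop}\label{P:explicit}
Let $\rho=\beta\delta_0+p\delta_\infty$ and $a(\lambda):=\int_0^\lambda\frac{u\,du}{1-\beta u}$. Then
\[
v(t)=\int_0^{1/\beta}e^{-pa(\lambda)}\log^+\frac{t(1-\beta\lambda)}{\lambda^2}\,d\lambda,\qquad\gamma(\rho)=\int_0^{1/\beta}e^{-pa(\lambda)}\,d\lambda .
\]
\end{prop}

\begin{proof}
We must maximize $\int_0^t(2\sqrt{-g'}-\beta g)$ subject to $g(x_i)\le y_i$ at each obstacle. Call \emph{arc of parameter $\lambda>0$ from $(x_0,y_0)$} the curve
\[
x_0+u\longmapsto y_0-\frac{u}{\lambda(\lambda+\beta u)},\qquad u\ge0 .
\]
Its slope is $-(\lambda+\beta u)^{-2}$. For $u>0$, its height increases from $-\infty$ to $y_0$ with $\lambda$.

Regard $(t,0)$ as one more obstacle. From $(0,1)$, take the arc with the largest parameter that passes weakly under every obstacle with abscissa in $(0,t]$, and call this parameter $\Lambda$. Follow the arc until it touches an obstacle, and repeat the construction from there. After finitely many steps, we reach $(t,0)$ and have drawn an admissible function $g_*$. At each contact, the continuation of the previous arc is one of the permitted arcs. Hence $w:=(-g_*')^{-1/2}$ can only jump upwards. In other words, $dw=\beta\,dx+\tau$, where $\tau$ is a non-negative measure carried by the abscissas of the contacts.

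Let $g$ be admissible with values in $[0,h]$, for any $h>0$. Using $2\sqrt{-g'}\le1/w-wg'$ and integrating by parts,
\[
\int_0^t(2\sqrt{-g'}-\beta g)\le\int_0^t\frac{dx}{w}+\Lambda g(0)-w(t)g(t)+\int g\,d\tau\le\int_0^t\frac{dx}w+\Lambda h+\int g_*\,d\tau .
\]
Equality holds for $g=g_*$ and $h=1$. Thus $V([0,t]\times[0,h])\le V([0,t]\times[0,1])+\Lambda(h-1)$, and so $v(th)\le v(t)+\E[\Lambda](h-1)$ for all $h>0$. Therefore $v$ is concave and $tv'(t)=\E[\Lambda]$ for almost every $t$.

The arc of parameter $\lambda$ from $(0,1)$ meets the horizontal axis only if $\lambda<1/\beta$, and then at abscissa $\lambda^2/(1-\beta\lambda)$. The area under it has derivative $\lambda/(1-\beta\lambda)$ in $\lambda$, so it equals $a(\lambda)$. Consequently,
\[
\P\{\Lambda>\lambda\}=e^{-pa(\lambda)}\,\mathbf 1_{\{\lambda^2<t(1-\beta\lambda)\}} .
\]
Both formulas follow by integration, since $v(0^+)=0$.
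\end{proof}

\begin{proof}[Proof of Theorem \ref{T:limit}, \textup{(iii)} and \textup{(iv)}]
Part (iii) is contained in Proposition \ref{P:explicit}. For (iv), we know from Theorem \ref{T:bounds} that $\gamma\ge1/2$. We assume $\gamma\le1$ and show that $\rho=\delta_0$.

Put $H_y:=V([0,t]\times[0,y])$. Add a thin strip on the left and put $H':=V([-w,t]\times[0,1])$ and $\eta:=w/\gamma^2$. Fix $m_0>0$ and call an atom \emph{large} if its mass is at least $m_0$. Let $X$ be the mass of the strip once the large atoms are removed. If the strip has no large atom, extending $g$ across it by a segment of slope $-\eta/w$ gives
\[
H'\ge H_{1-\eta}+2w/\gamma-X .
\]
If it has exactly one, with height $y$ and mass $m$, extending $g$ by a constant gives
\[
H'\ge\max(H_1-m,H_y)-X=H_1-\min(m,H_1-H_y)-X .
\]
The remaining case has probability $O(w^2)$, and there we use $H'\ge0$. By \eqref{slope}, $\E[H'-H_1]\le\gamma w/t$ and $\E[H_1-H_{1-\eta}]\le w/\gamma+O(w^2)$. The strip is independent of $(H_y)$. We take expectations, divide by $w$, and let $w\to0$ and then $m_0\to0$, to obtain
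\begin{equation}\label{strip}
\frac1\gamma-\frac\gamma t\le\beta+\int\Pi(dm)\int_0^1\E[\min(m,H_1-H_y)]\,dy .
\end{equation}
By Jensen's inequality, \eqref{slope} and $\gamma\le1$,
\begin{equation}\label{jensen}
\E[\min(m,H_1-H_y)]\le\min(m,\log(1/y)).
\end{equation}
The right side of \eqref{strip} is thus at most $\beta+\int(1-e^{-m})\Pi(dm)=1$. Hence $\gamma=1$, and the loss in \eqref{jensen}, integrated against $\Pi(dm)\,dy$, tends to $0$ as $t\to\infty$.

Suppose that $\Pi([m_1,m_2])>0$ for some $0<m_1<m_2<\infty$. Put $y_0:=e^{-m_2}/2$ and $w:=m_1^2/16$. For $t>w$, let $\tilde H_y:=V([w,t]\times[0,y])$. By \eqref{slope}, the event $\tilde H_1-\tilde H_{y_0/2}\le K:=2\log(2/y_0)$ has probability at least $1/2$. For a suitable constant $K'$, the independent event
\[
M([0,w]\times[0,y_0/2])\le K',\qquad M([0,w]\times(y_0/2,y_0))\ge K+K'+2\sqrt w
\]
has positive probability. When both occur, a function with $g(w)\ge y_0$ has value at most $\tilde H_1-K-K'\le\tilde H_{y_0/2}-K'\le H_{y_0}$. A function with $g(w)<y_0$ loses at most $2\sqrt w$ when replaced by $g\wedge y_0$. So $H_1-H_{y_0}\le m_1/2$ with a probability bounded below uniformly in $t$. For $m\in[m_1,m_2]$ and $y\in[y_0,2y_0]$, the right side of \eqref{jensen} equals $m$, so the loss there is bounded below. This is a contradiction.

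Therefore $\rho=\beta\delta_0+p\delta_\infty$. If $p>0$, let $\Lambda$ have tail $e^{-pa(\lambda)}$ on $(0,1/\beta)$, so that $\E[\Lambda]=\gamma$. Since $(1/\lambda-\beta)a'(\lambda)=1$, we have $\E[1/\Lambda]=\beta+p\gamma$. Jensen's inequality is strict here and gives $1/\gamma<\beta+p\gamma$, which fails for $\gamma=1$. So $p=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:light}]
From $x-x^2/2\le1-e^{-x}\le x$, $\ph\sigma\le1$ and \eqref{phi}, we get $1\le\ph^2\sigma\eps\le1+\E[\xi^2]/2$ and $\int m\,\rho_\mu(dm)\le\E[\xi^2]$. Thus $\ph\eps\to1$ and $\rho_\mu\to\delta_0$. In this case $V(t)$ is deterministic, and the integral in Proposition \ref{P:explicit} equals $\lambda-\log(1-\lambda)$.
\end{proof}

For Theorem \ref{T:closed}, we use a criterion of van den Dries, Macintyre and Marker \cite[Corollary 5.5]{DMM}: \emph{if a function on a half-line is definable in $\Ran$ and has an asymptotic expansion $\sum a_nx^{-n}$ at $+\infty$, then $\sum a_nX^n$ has a positive radius of convergence.} They applied it to the Gamma function; see \cite{KR} for an application to other Laplace integrals.

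\begin{proof}[Proof of Theorem \ref{T:closed}]
Fix $\theta>0$ and let $\eps\to0$ in
\[
\mu:=(1-\theta\eps^2)\,\mathcal G_{1-\eps}+\theta\eps^2\,\mathcal G_{\eps^2}.
\]
Under $\mathcal G_\alpha$, we have $\E[1-(z/(1+z))^\xi]=(1-\alpha)/(1+\alpha z)$. At $z=y/\eps$, the two components of $\mu$ therefore contribute $y+o(1)$ and $\theta y^2+o(1)$ to the increasing function $z^2\E[1-(z/(1+z))^\xi]$. By \eqref{phi}, $\eps\ph$ tends to the positive root $\beta$ of $\beta+\theta\beta^2=1$. The first component has $\E[\xi^2]\to0$, so its share of the profile concentrates at $0$. Under the second one, $\sigma\xi\to\infty$ in probability. Hence $\rho_\mu\to\beta\delta_0+\theta\beta^2\delta_\infty$. Theorem \ref{T:limit} and the substitution $u=\beta\lambda$ give
\[
\lim_{\eps\to0}\eps\,c_\mu=\psi(\theta):=\int_0^1\big((1-u)e^u\big)^\theta\,du .
\]
If the function in the theorem were definable, then $x\mapsto\psi(x^2)$ would be definable too.

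For $w\ge0$, define $u(w)\in[0,1)$ by
\begin{equation}\label{lambert}
(1-u)e^u=e^{-w^2/2}.
\end{equation}
Near $0$, the function $u$ is the sum of a convergent series $\sum_{n\ge1}b_nw^n$ with $b_1=1$. By Watson's lemma,
\[
\psi(x^2)=\int_0^\infty e^{-x^2w^2/2}u'(w)\,dw\ \sim\ \sum_{n\ge1}2^{n/2}\,\Gamma(1+n/2)\,b_n\,x^{-n}\qquad(x\to\infty).
\]
Suppose that this series converges for large $x$. Then $|b_n|^{1/n}\to0$, so $u$ extends to an entire function which satisfies \eqref{lambert} on all of $\mathbb C$. By \eqref{lambert}, it never takes the value $1$, so it is not a polynomial. Differentiating \eqref{lambert} gives $uu'e^u=we^{-w^2/2}$, so $u$ vanishes only at $w=0$. A transcendental entire function cannot take two different values finitely often, by Picard's great theorem. The series therefore diverges, and the criterion shows that $\psi(x^2)$ is not definable.
\end{proof}

\section{The Tracy--Widom correction}\label{S:TW}

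Let $L_N$ be the size of the largest antichain of a unit Poisson process in $[0,N]^2$. Let $L_N^\triangle$ be the same quantity for the triangle under the anti-diagonal. We need the estimates
\begin{gather}
\E[L_N]=2N+(\tw+o(1))N^{1/3},\label{mean}\\
\E[(L_N-2N)^2]+\E[(L_N^\triangle-2N)^2]\le C(1+N)^{2/3}.\label{var}
\end{gather}
They follow from the convergence of moments for longest increasing subsequences of uniform permutations \cite{BDJ} and, after reflecting the triangle, of fixed-point-free involutions \cite{BR}. Poissonization changes the centering only by $O(1)$ in $L^2$. We also use the fact that, with probability tending to $1$, the largest antichains stay within distance $o(N)$ of the anti-diagonal \cite{DZ}.

The first step is to allow the two endpoints to move downwards at a linear cost. For $0<b<1$ and a unit Poisson process on the plane, put
\[
W(N,b):=\sup\big\{L([0,N]\times[-\eta',N-\eta])+(1-b)\eta-(1+b)\eta'\big\},
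\]
where $\eta,\eta'\ge0$ and $\eta\le N+\eta'$.

\begin{lem}\label{L:W}
We have $\E[W(N,b)]\le2N+(1+N)^{1/3}(C+2\log(1/b))$. For fixed $b$,
\[
\limsup_{N\to\infty}N^{-1/3}\big(\E[W(N,b)]-2N\big)\le\tw .
\]
\end{lem}

\begin{proof}
For a rectangle $B$ and $\theta>0$, we have (compare \cite{Sepp})
\begin{equation}\label{mgf}
\E[e^{\theta L(B)}]\le\exp\big(4\sqrt{|B|}\,\sinh(\theta/2)\big).
\end{equation}
This follows from the change of measure used in \cite{EJS} to derive an identity of Rains. Take a square of side $x$, with sources of intensity $\lambda=e^{\theta/2}$ and sinks of intensity $1/\lambda$. Lowering the intensity of the sources to $1/\lambda$ has density $\lambda^{-2\Sigma}e^{x(\lambda-1/\lambda)}$ and does not affect the law of $L(B)$. By \eqref{burke}, $\E[\lambda^{2L(B)}]\le e^{x(\lambda-1/\lambda)}\E[\lambda^{2\mathcal N(x)}]=e^{2x(\lambda-1/\lambda)}$, which is \eqref{mgf}.

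Put $n:=(1+N)^{1/3}$ and $\theta:=1/n$. If $B$ has sides $N$ and $H$, the exponent in \eqref{mgf} is at most $\theta H+4N\sinh^2(\theta/2)/\theta\le\theta(H+N)+1$. Thus $\E[e^{(L(B)-N-H)/n}]\le e$. In the definition of $W=W(N,b)$, round $\eta$ down to $jn$ and $\eta'$ up to $j'n$, with $j,j'$ integers. This enlarges the rectangle and changes the linear terms by at most $3n$. Hence
\begin{equation}\label{expW}
\E\big[e^{(W-2N)/n}\big]\le e^4\sum_{j,j'\ge0}e^{-b(j+j')}\le C/b^2 .
\end{equation}
Jensen's inequality gives the first claim.

Now fix $b$. Let $W'$ and $W''$ be the suprema restricted to $\eta+\eta'\le n^{5/4}$ and to $\eta+\eta'>n^{5/4}$. The same sum, over $j+j'\ge n^{1/4}-1$, shows that $(W''-2N)/n\to-\infty$ in probability. To treat $W'$, put $\ell:=n^2$. An antichain in $[0,N]\times[-\eta',N-\eta]$ extends to one in $[-\ell,N+\ell]^2$ by adding antichains of the two corners
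\[
[-\ell,0)\times(N-\eta,N+\ell]\qquad\text{and}\qquad(N,N+\ell]\times[-\ell,-\eta').
\]
These contribute $2\ell+\eta+o(n)$ and $2\ell-\eta'+o(n)$ in probability, uniformly in $\eta,\eta'\le n^{5/4}$. Indeed, $2\sqrt{\ell(\ell\pm\eta)}=2\ell\pm\eta+O(n^{1/2})$. By \eqref{var}, a deviation of $\eps n$ has probability $O(n^{-2/3})$ for fixed $\eps>0$. By monotonicity, it suffices to consider the $O(n^{1/4})$ values of $\eta$ or $\eta'$ on a grid of mesh $\eps n$. It follows that
\[
\Big(\frac{W-2N}n-X_N\Big)^+\to0\ \text{ in probability,}\qquad X_N:=\frac{L([-\ell,N+\ell]^2)-2(N+2\ell)}n .
\]
This positive part is bounded in $L^2$ by \eqref{var} and \eqref{expW}, so its mean tends to $0$. Finally, $\E[X_N]\to\tw$ by \eqref{mean}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:TW}]
Call the atoms with $\nu=\infty$ obstacles and the others ordinary. Dilate the plane so that their intensities are $1$ and $K^2:=(1-p)/p$. By Lemma \ref{L:hall}, $R([0,T]^2)$ is the size of the largest antichain with no obstacle below any of its points. Let $R'_T$ be the same maximum over antichains of ordinary atoms. The difference is at most the number of minimal obstacles in the box, whose mean is $\log T^2+O(1)$. It affects $c_\mu$ by at most $1$, so we may work with $R'_T$.
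\smallskip

\emph{The convex hull.} Let $(x_i,y_i)_{i\in\mathbb Z}$ be the vertices of the convex hull of the obstacles in the quadrant, from left to right. Edge $i$ joins vertices $i$ and $i+1$. It lies on a line $x/\lambda_i+\lambda_iy=\sqrt{z_i}$, and covers a fraction $u_i$ of the segment that the axes cut from this line. The sequence $(\lambda_i)$ is increasing. Let $B_i$ be the rectangle having edge $i$ as a diagonal. The map
\begin{equation}\label{chart}
(x,y)\longmapsto\big(K(x-x_i)/\lambda_i,\ K\lambda_i(y-y_{i+1})\big)
\end{equation}
sends $B_i$ onto $[0,N_i]^2$, where $N_i:=Ku_i\sqrt{z_i}$. It sends the ordinary atoms, which we extend to the whole plane, to a unit Poisson process.

For a quantity $F_i$ invariant under the maps $(x,y)\mapsto(ax,y/a)$, set $\langle F\rangle:=\E\sum_{1\le\lambda_i<e}F_i$. By invariance, $\E\sum_{\lambda_i\in I}F_i=\langle F\rangle\int_Id\lambda/\lambda$. We compute these averages as R\'enyi and Sulanke do \cite{RS}. Write two points as $(\lambda\sqrt z\,s_j,\ \sqrt z(1-s_j)/\lambda)$ with $0<s_1<s_2<1$. Lebesgue measure on such pairs is $z(s_2-s_1)\,dz\,ds_1\,ds_2\,d\lambda/\lambda$. Two obstacles form an edge exactly when the triangle under their line, of area $z/2$, contains no obstacle. The Mecke formula gives
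\[
\langle F(z,u)\rangle=\int_0^\infty\!\!\int_0^1F(z,u)\,ze^{-z/2}\,u(1-u)\,du\,dz .
\]
In particular,
\begin{equation}\label{moments}
\langle2N\rangle=K\sqrt{\frac\pi2},\qquad\langle N^{1/3}\rangle=K^{1/3}\,2^{13/6}\,\Gamma\Big(\frac{13}6\Big)\frac9{70}=K^{1/3}\,\frac{2^{1/6}\Gamma(1/6)}{10}.
\end{equation}

\emph{Lower bound.} Let $L_i^*$ be the size of the largest antichain of ordinary atoms in $B_i$ with no obstacle below any of its points. These antichains can be concatenated, and $B_i\subset[0,T]^2$ when $\sqrt{z_i}/T\le\lambda_i\le T/\sqrt{z_i}$. Thus $\E[R'_T]\ge\langle L^*\log^+(T^2/z)\rangle$, which gives $c_\mu\ge\langle L^*\rangle$.

Condition on the obstacles. In the coordinates \eqref{chart}, $L^\triangle_{N_i}\le L_i^*\le L_{N_i}$. Only the finitely many obstacles inside $B_i$ can be below an atom of $B_i$, and they lie strictly above the edge. So $\P\{L_i^*\ne L_{N_i}\}\to0$ as $K\to\infty$. By \eqref{mean}, \eqref{var} and the Cauchy--Schwarz inequality, the conditional mean of $L_i^*-2N_i$ is $(\tw+o(1))N_i^{1/3}$. Its absolute value is at most $C(1+N_i)^{1/3}$. By dominated convergence,
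\begin{equation}\label{TWlower}
c_\mu\ge\langle2N\rangle+\tw\langle N^{1/3}\rangle-o(K^{1/3}).
\end{equation}

\emph{Upper bound.} Put
\[
\alpha_i:=\min\big(\sqrt{\lambda_{i-1}\lambda_i},\,2\lambda_{i-1}\big),\qquad b_i:=\min\big(1-\sqrt{\lambda_{i-1}/\lambda_i},\ \sqrt{\lambda_{i+1}/\lambda_i}-1\big)\in(0,1).
\]
Then $\alpha_i\le(1-b_i)\lambda_i$ and $\alpha_{i+1}\ge(1+b_i)\lambda_i$. Let $W_i$ be the variable $W(N_i,b_i)$ in the coordinates \eqref{chart}.

Take an antichain $A$ realizing $R'_T$. Let $y_i-\eta_i$ be the greatest height of a point of $A$ with abscissa larger than $x_i$ (zero if there is none). Since vertex $i$ is an obstacle, $0\le\eta_i\le y_i$. The number of points of $A$ with abscissa in $(x_i,x_{i+1}]$ is at most
\[
W_i-(1-b_i)K\lambda_i\eta_i+(1+b_i)K\lambda_i\eta_{i+1}\le W_i+K(\alpha_{i+1}\eta_{i+1}-\alpha_i\eta_i).
\]
We sum over the edges with $1/T\le\lambda_i\le T$, say $i_0\le i<i_1$. Vertices $i_0$ and $i_1$ minimize $Tx+y/T$ and $x/T+Ty$ among the obstacles. The two minima $\zeta$ and $\zeta'$ both have tail $e^{-u^2/2}$. The telescoping terms add up to at most $K\alpha_{i_1}y_{i_1}\le2K\zeta'$. The points of $A$ not yet counted lie in $[0,x_{i_0}]\times[0,T]$ or in $[0,T]\times[0,y_{i_1}]$, whose areas are at most $\zeta$ and $\zeta'$. Therefore $\E[R'_T]\le\langle W\rangle\log T^2+CK$, and $c_\mu\le\langle W\rangle+1$.

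It remains to integrate Lemma \ref{L:W}. Given an edge, the other obstacles form a Poisson process outside its triangle. If $b_i\le\delta\le1/2$, one of the two neighbouring vertices lies in one of two thin triangles along the line of the edge. Their areas are $\frac12(\lambda_iy_{i+1})^2((1+\delta)^4-1)$ and $\frac12(x_i/\lambda_i)^2((1-\delta)^{-4}-1)$, and both are at most $Cz_i\delta$. So the conditional probability of $b_i\le\delta$ is at most $Cz_i\delta$, and $\langle(1+z)\log(1/b)\rangle<\infty$. The first bound of Lemma \ref{L:W} now allows us to apply the reverse Fatou lemma to the second one:
\[
c_\mu\le\langle2N\rangle+\tw\langle N^{1/3}\rangle+o(K^{1/3}).
\]
Together with \eqref{moments}, \eqref{TWlower} and $K=p^{-1/2}+O(p^{1/2})$, this proves the theorem.
\end{proof}

\end{document}
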